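\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\cc}{\mathsf c}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssum}{\sideset{}{^*}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}

\title{The Wang--Xue identity for complex length spectra\\ of hyperbolic three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

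\begin{document}
\maketitle

\begin{abstract}
Wang and Xue found an identity between the length spectrum of a hyperbolic Riemann surface and that of the complement of a closed polar set. We prove that it holds, with complex lengths, for every quasi-Fuchsian deformation, when the series is summed with a smooth cutoff in the length. There is no restriction on the surface, the polar set, or the size of the deformation. We also prove the identity between a closed hyperbolic three-manifold and any hyperbolic orbifold with the same underlying space. The proofs use the odd signature operator at zero energy in place of the Brownian loop measure.

\bigskip
\noindent\textbf{Keywords:} complex length, length spectrum identity, quasi-Fuchsian group, hyperbolic orbifold, trace formula

\noindent\textbf{MSC 2020:} 30F40, 57K32, 58J50
\end{abstract}

\section{Introduction}

Wang and Xue \cite{WX} used the Brownian loop measure of \cite{LW} to compare the length spectra of two Riemann surfaces. Let $X$ be a hyperbolic Riemann surface, possibly of infinite type. Let $P\subset X$ be closed and polar, for instance closed and countable, and give $X$ and $X'=X\setminus P$ their complete hyperbolic metrics. They proved that every closed geodesic $\gamma$ of $X$ satisfies
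\begin{equation}\label{eq:WX}
\frac1{m(\gamma)}\frac1{e^{\ell_\gamma(X)}-1}=\sum_{\gamma'\simeq_X\gamma}\frac1{m(\gamma')}\frac1{e^{\ell_{\gamma'}(X')}-1}.
\end{equation}
Here $m$ is the iteration number, and $\gamma'$ runs over the oriented closed geodesics of $X'$ freely homotopic to $\gamma$ in $X$. Their proof rests on the conformal invariance of Brownian motion, which is special to dimension two. We show that \eqref{eq:WX} is nevertheless the Fuchsian case of an identity in dimension three.

A loxodromic $g\in\mathrm{PSL}(2,\C)$ is conjugate to $x\mapsto e^{\lambda(g)}x$ with $\ell(g):=\Re\lambda(g)>0$. The number $\lambda(g)\in\C/2\pi i\Z$ is its \emph{complex length}. By a \emph{closed geodesic} of a hyperbolic manifold or orbifold we mean a loxodromic conjugacy class $[g]$ of its Kleinian group. We let $m(g)$ be the index of $\langle g\rangle$ in the centralizer of $g$. In the absence of torsion this is the iteration number.

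For a series indexed by closed geodesics, we write $\sum^*a_{\gamma'}=a$ if only finitely many of the geodesics have length below any given bound, and
\[
\lim_{L\to\infty}\sum_{\gamma'}\chi\big(\ell(\gamma')/L\big)\,a_{\gamma'}=a
\qquad\text{for every }\chi\in C_c^\infty(\R)\text{ with }\chi(0)=1 .
\]
This is the ordinary sum if the terms are positive, or if the series converges when ordered by length.

\subsection{Identity on quasi-Fuchsian length spectra}

Let $\varphi:X\to Y$ be a quasiconformal homeomorphism and write $X=\Gamma\backslash\H$. Let $w$ be the quasiconformal map of $\widehat\C$ fixing $0,1,\infty$ whose Beltrami coefficient is the lift of that of $\varphi$ on $\H$, and zero on the lower half-plane. Then $w\Gamma w^{-1}$ is the quasi-Fuchsian group of the marked pair $(X,Y)$, and we set $\lambda_\gamma(X,Y)=\lambda(w\gamma w^{-1})$.

\begin{thm}[See Theorem~\ref{thm:QF}]\label{thm:introQF}
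Let $X$ be a hyperbolic Riemann surface, $P\subset X$ a closed polar set, and $\varphi:X\to Y$ a quasiconformal homeomorphism. Put $X'=X\setminus P$ and $Y'=Y\setminus\varphi(P)$, marked by $\varphi|_{X'}$. For every closed geodesic $\gamma$ of $X$,
\begin{equation}\label{eq:QF}
\frac1{m(\gamma)}\frac1{e^{\lambda_\gamma(X,Y)}-1}=\ssum_{\gamma'\simeq_X\gamma}\frac1{m(\gamma')}\frac1{e^{\lambda_{\gamma'}(X',Y')}-1},
\end{equation}
where the cutoff is applied to $\Re\lambda_{\gamma'}(X',Y')$.
\end{thm}

For $\varphi=\mathrm{id}$ the terms are positive, and we recover \eqref{eq:WX} in its full generality. The proof does not use \eqref{eq:WX}.

\begin{remark}
Suppose that $X=Y$ is closed, $P$ is finite, and $\varphi$ is a diffeomorphism isotopic to the identity. The left-hand side of \eqref{eq:QF} is then that of \eqref{eq:WX}. So the right-hand side does not change when the punctures of $Y'$ are moved along an arbitrary braid while those of $X'$ stay fixed.
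\end{remark}

McShane's identity was extended to quasi-Fuchsian groups by Bowditch \cite{Bow} and Akiyoshi--Miyachi--Sakuma \cite{AMS}. That series involves only simple geodesics and converges absolutely on all of quasi-Fuchsian space, so analytic continuation is available. For \eqref{eq:QF}, analytic continuation from \eqref{eq:WX} applies only as far as the series converges absolutely, and we make no such assumption.

Among the works following \cite{WX}, Lemonde and J.~Wang \cite{LeW} relate Brownian loops with killing to the Selberg zeta function, Hou and Wu \cite{HW} study the total loop mass in large genus, and Hedenmalm \cite{Hed} combines the flat torus version of \eqref{eq:WX} with McShane's identity. These concern real lengths on surfaces. We know of no earlier version of \eqref{eq:WX} for complex lengths.

\subsection{Identity on closed three-manifolds}

The same proof applies when there is no surface at all.

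\begin{thm}[See Theorem~\ref{thm:closed}]\label{thm:introclosed}
Let $M$ be a closed oriented hyperbolic three-manifold, and let $M'$ be a closed oriented hyperbolic orbifold whose underlying oriented space is $M$. For every closed geodesic $\gamma$ of $M$,
\begin{equation}\label{eq:closed}
\frac1{m(\gamma)}\frac1{e^{\lambda_\gamma(M)}-1}=\ssum_{\gamma'\simeq_M\gamma}\frac1{m(\gamma')}\frac1{e^{\lambda_{\gamma'}(M')}-1},
\end{equation}
where $\gamma'$ runs over the closed geodesics of $M'$ freely homotopic to $\gamma$ in $M$.
\end{thm}

By hyperbolic Dehn filling \cite{Th}, such an $M'$ is obtained by placing the cone angle $2\pi/k$, with $k$ large, along any link in $M$ with hyperbolic complement. Absolute convergence should not be expected here. The terms have size $e^{-\ell(\gamma')}$, while the kernel of $\pi_1^{\rm orb}(M')\to\pi_1(M)$, if nontrivial, has critical exponent greater than $1$ \cite{Jae}. We do not treat the cusped limit $k=\infty$, nor the flat torus version of \eqref{eq:WX}.

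\subsection{The odd signature operator}

The choice of operator is suggested by work of Lott \cite{Lott}. Building on \cite{Mil,Fr}, he showed that the left-hand side of \eqref{eq:closed} equals $-\frac12(\mc T_{\langle\gamma\rangle}-i\pi\eta_{\langle\gamma\rangle})$, a combination of the delocalized analytic torsion and eta invariant of $M$. He conjectured that these invariants do not depend on the Riemannian metric. Theorem~\ref{thm:introclosed} is what his conjecture would predict if cone metrics were allowed; we neither use nor prove the conjecture. Related Euler products are studied in \cite{GMP} for Schottky groups, through the odd signature operator, and in \cite{MT} for quasi-Fuchsian groups, in weights where they converge absolutely.

In Section~\ref{sec:cover} we pass to a cover attached to $\gamma$. In Section~\ref{sec:trace} we twist by characters, as in \cite{PS}, and express the series through traces of resolvents. The operator has no spectral gap. The main step, in Section~\ref{sec:zero}, is to show that its resolvent still has a limit at zero energy, governed by a holomorphic boundary condition. The eigenvalues that contribute then correspond to the monomials $x^k$ on $\C\setminus\{0\}$. Summing over $k$ in Section~\ref{sec:cons} gives the geometric series for $1/(e^\lambda-1)$.

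\section{The cover attached to a closed geodesic}\label{sec:cover}

We call the settings of Theorems~\ref{thm:introQF} and \ref{thm:introclosed} \emph{Case I} and \emph{Case II}. Let $\Gamma,\Gamma'$ be the fundamental groups of $X,X'$, or of $M$ and the orbifold $M'$. The natural map $\Gamma'\to\Gamma$ is onto; in Case I this is because closed polar sets do not disconnect. Write $\gamma=\gamma_0^m$ with $\gamma_0$ primitive and $m=m(\gamma)$. Let $G\subset\Gamma'$ be the preimage of $\langle\gamma_0\rangle\cong\Z$, and $n:G\to\Z$ the projection.

The centralizer of $\gamma$ is $\langle\gamma_0\rangle$, so any element of $\Gamma'$ conjugating one preimage of $\gamma$ to another lies in $G$. Hence our series run over the conjugacy classes $[g]$ of $G$ with $n(g)=m$, and $m(g)$ can be computed in $G$. Let $G$ act on $\H^3$ through the quasi-Fuchsian group of $(X',Y')$, or through the holonomy of $M'$, and put
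\[
W=G\backslash\H^3 .
\]
Let $\lambda_0$ be $\lambda_{\gamma_0}(X,Y)$ or $\lambda_{\gamma_0}(M)$. Let $\ell_0$ be the length of $\gamma_0$ in $X$ or $M$, and let $A=\langle z\mapsto e^{\ell_0}z\rangle\backslash\H$.

We use coordinates $(x,y)\in\C\times(0,\infty)$ on $\H^3$, oriented by $dx_1\wedge dx_2\wedge dy$. We also identify $\H^3$ with $\H\times\R$: the point $(z,t)$ lies on the geodesic from $\bar z$ to $z$, at signed distance $t$ from the plane over $\R$. The metric becomes $\cosh^2t\,g_\H+dt^2$. In each case we construct:
\begin{itemize}
\item the complement $\Sigma\subset A$ of a closed polar set, with its complete hyperbolic metric $g_\Sigma$;
\item an orientation-preserving bi-Lipschitz identification of $W$ with $(\Sigma\times\R,\ \cosh^2t\,g_\Sigma+dt^2)$;
\item a quasiconformal map $w$ of $\C$ with $w(e^{\ell_0}z)=e^{\lambda_0}w(z)$.
\end{itemize}

\subsection{On quasi-Fuchsian manifolds}

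We refer to \cite{AIM} for planar quasiconformal maps. We may assume that $\varphi:X'\to Y'$ is Lipschitz for the hyperbolic metrics. Indeed, by \cite[Thm.~2]{DE} there is a bi-Lipschitz $\varphi_1:X'\to Y'$ whose lift to the universal cover has the same boundary values as that of $\varphi|_{X'}$. These two lifts are at bounded distance. Let $\widetilde P\subset\H$ be the preimage of $P$. By the Schwarz lemma, the lifts of $\varphi_1$ and $\varphi$ to $\H\setminus\widetilde P$ are at bounded distance in $\H$. Polar sets are removable for quasiconformal maps, so the lift of $\varphi_1$ extends to $\H$, with the same boundary values as the lift of $\varphi$. Replacing $\varphi$ by $\varphi_1$ therefore changes neither quasi-Fuchsian group.

Normalize $\gamma_0(z)=e^{\ell_0}z$, take $w$ as in the introduction, and let $\Sigma=\langle\gamma_0\rangle\backslash(\H\setminus\widetilde P)$. Let $\pi:\H\to\H\setminus\widetilde P$ be the universal covering, and let $w'$ be the analogue of $w$ for $(X',Y')$. Then $w'|_\H$ and $w\circ\pi$ have the same Beltrami coefficient. A quasiconformal conjugacy between Kleinian groups extends continuously to an equivariant bi-Lipschitz homeomorphism of $\H^3$; see \cite{Rei} and \cite[Thm.~2.5]{McM}. The extension of $w'$ identifies $\Sigma\times\R$ with $W$.

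\subsection{On closed three-manifolds}

Triangulate $M$ and $M'$ by geodesic simplices. A homeomorphism between triangulated three-manifolds can be approximated by piecewise linear ones \cite{Moi}, so we may assume that the identification of $M'$ with $M$ is bi-Lipschitz. Then $W$ is bi-Lipschitz to the cover $\langle\gamma_0\rangle\backslash\H^3$ of $M$, where $\gamma_0(x,y)=(e^{\lambda_0}x,e^{\ell_0}y)$. Put $\beta=\Im\lambda_0/\ell_0$. The bi-Lipschitz map $(x,y)\mapsto(x(|x|^2+y^2)^{i\beta/2},y)$ conjugates the dilation by $e^{\ell_0}$ to $\gamma_0$. So we take $\Sigma=A$ and $w(z)=z|z|^{i\beta}$.

The singular locus has zero capacity. Hence an equation $du=v$ between locally $L^2$ forms has the same meaning in orbifold charts and on $\Sigma\times\R$.

\subsection{Estimates common to both cases}

Norms, adjoints and the Hodge star refer to the hyperbolic metric of $W$, unless they carry the subscript $\Sigma$. Forms on $\Sigma$ are pulled back to $W$ without change of notation. If $u=a+b\,dt$ with $a(\partial_t)=0$, and $\Omega$ is a $2$-form, then
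\begin{equation}\label{eq:norms}
\|u\|^2\asymp\int_\R\big(\|a\|_\Sigma^2+\cosh^2t\,\|b\|_\Sigma^2\big)dt,\qquad\int_\R\|\iota_{\partial_t}\Omega\|_\Sigma^2\,dt\lesssim\|\Omega\|^2 .
\end{equation}
Let $\theta=\log|z|/\ell_0$ on the universal cover of $A$, and let $\omega=d\theta$. On $\H^3$ we have $\theta\circ g=\theta+n(g)$ for $g\in G$. The Schwarz lemma and conformal invariance give
\[
|\omega|_\Sigma\le1/\ell_0,\qquad\|\omega\|_\Sigma<\infty,\qquad|\omega|\lesssim e^{-|t|}|\omega|_\Sigma .
\]
Fix a smooth $\rho:\R\to[0,1]$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. In Case I, let $h(p)$ be the harmonic measure of $w'(\H)$ seen from $p\in\H^3$, and put $\eta=dh$. In Case II, put $h=\rho(t)$ and $\eta=0$. In both cases $\eta$ is a real, closed and coclosed $1$-form on $W$.

\begin{lem}\label{lem:geom}
For $\sigma$ large enough, the following hold.
\begin{enumerate}
\item[(a)] $\int_We^{|t|}|\omega|^4\sum_{g\in G}e^{-\sigma d(p,gp)}\,d\mathrm{vol}(p)<\infty$.
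\item[(b)] If $n(g)\ne0$, then $g$ is loxodromic and $|n(g)|\lesssim\ell(g)$. Moreover,
\[\sum_{[g]:\,n(g)\neq0}m(g)^{-1}e^{-\sigma\ell(g)}<\infty.\]
\item[(c)] $|h-\mathbf 1_{t>0}|+|dh|\lesssim e^{-2|t|}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) It suffices to show that $|\omega|_\Sigma^2\sum_ge^{-\sigma d(p,gp)}$ is bounded. In Case II this holds because $G$ lies in a cocompact lattice. In Case I, write $p=(z,t)$, and let $r$ be the minimum of $1$ and the injectivity radius of $\Sigma$ at $z$. For $\sigma$ large, packing discs gives
\[
\sum_ge^{-\sigma d(p,gp)}\le\sum_ge^{-2d_\H(z,gz)}\lesssim r^{-2}.
\]
If $r<\min(1,\ell_0/2)$, choose $g$ with $d_\H(z,gz)=2r$. Since $\pi$ does not increase distances, $n(g)=0$ and $\pi(gz)=\pi(z)$. By the Schwarz lemma, the hyperbolic derivative of $\pi$ at $z$ is at most $\tanh r$. Hence $|\omega|_\Sigma\lesssim r$ everywhere.

(b) As $\theta$ is Lipschitz, $|n(g)|\lesssim d(p,gp)$ for all $p$, which gives the first assertion. After unfolding, (a) implies
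\[
\sum_{[g]:\,n(g)\ne0}\frac1{m(g)}\int_{\langle g\rangle\backslash\H^3}|\omega|^4e^{-\sigma d(p,gp)}<\infty .
\]
The tube of radius $1$ around the core of $\langle g\rangle\backslash\H^3$ has volume $\asymp\ell(g)$, and $d(p,gp)\le\ell(g)+2$ on it. It is foliated by closed helices of length $\lesssim\ell(g)$, on each of which $\omega$ has period $n(g)$. By H\"older's inequality, the integral is $\gtrsim\ell(g)^{-3}e^{-\sigma\ell(g)}$. Now increase $\sigma$.

(c) Only Case I needs proof. Let $p=(z,t)$ with $t>1$. Apply a M\"obius map in the source so that $p=(0,1)$, $z=0$, and $\H$ becomes the disc $\{|x|<e^t\}$. Apply another in the target so that $w'$ fixes $0,1,\infty$. By the Morse lemma, the extension of $w'$ moves $(0,1)$ a bounded distance.

The image $\Omega$ of the disc is simply connected, and $d_\Omega(0,1)\lesssim e^{-t}$ because $\varphi$ is Lipschitz. Koebe's theorem gives $d_\Omega(0,1)\ge\frac12\log(1+1/r)$, where $r=\operatorname{dist}(0,\partial\Omega)$. So $r\gtrsim e^t$. The harmonic measure of $\{|x|>r\}$ from $(0,1)$ is $(1+r^2)^{-1}$, whence $1-h\lesssim e^{-2t}$. The case $t<-1$ is the same. Finally, the Poisson formula gives $|dh|\le2\min(h,1-h)$.
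\end{proof}

\section{A trace formula on the cover}\label{sec:trace}

\subsection{Weighted spaces}

We consider pairs $U=(f,u)$ of a complex function and a complex $1$-form, and identify $u$ with $(0,u)$. The odd signature operator is
\[
D(f,u)=(d^*u,\ df+*du).
\]
It is essentially self-adjoint, and $D^2=\Delta$ is the nonnegative Hodge Laplacian. For a function $F$ we have $[D,F]=c(dF)$, where
\[
c(\alpha)(f,u)=(-\iota_\alpha u,\ f\alpha+*(\alpha\wedge u)).
\]
The operator $\cc=i\,c(\omega)$ is bounded and self-adjoint. A subscript $\xi$ denotes conjugation by $e^{i\xi\theta}$, so that $D_\xi=e^{-i\xi\theta}De^{i\xi\theta}=D+\xi\cc$. For $\xi\in\R$ and $\Re s\neq0$, put
\[
R_\xi(s)=(D_\xi+is)^{-1},\qquad R(s)=R_0(s).
\]

Given $\sigma$, for all large real $s$ the kernels of $(D+is)^{-1}$ and $(\Delta+s^2)^{-2}$ on $\H^3$ are respectively
\begin{equation}\label{eq:kernel}
O(d^{-2}e^{-\sigma d})\quad\text{and}\quad O(e^{-\sigma d})
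\end{equation}
at distance $d$. This follows from Kato's inequality, the explicit scalar Green function, and interior elliptic estimates. The kernels on $W$ are then obtained by summing over $G$. We fix a large $s_1>0$ for which \eqref{eq:kernel} holds with the $\sigma$ of Lemma~\ref{lem:geom}.

Let $L_\kappa$ be the space with norm $\|U\|_\kappa=\|e^{\kappa|t|}U\|$. Let $H_\kappa$ be the space of functions $f$ with $f,df\in L_\kappa$. Duals are taken with respect to the $L^2$ pairing. The inequality $\int|f|^2\cosh^2t\,dt\le\int|\partial_tf|^2\cosh^2t\,dt$ for compactly supported $f$ shows that $\Delta_\xi\ge\lambda_*>0$ on functions, for all real $\xi$. Conjugation by $e^{\kappa|t|}$ changes the Dirichlet form by $O(\kappa)$ on $H_0$. We can therefore fix $\delta\in(0,1/8]$ such that
\begin{equation}\label{eq:iso}
\Delta+\eps^2:H_\kappa\to H_{-\kappa}^*\ \text{ is invertible, uniformly for }|\kappa|\le\delta,\ 0\le\eps\le1 .
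\end{equation}
The inverses are compatible, since the spaces are nested.

The surface $\Sigma$ need not have a spectral gap, and for this reason we enlarge $L_{-\delta}$. Let $\mc E$ be the completion of $C_c^\infty(\Sigma)$ in the norm $\|d\psi\|_\Sigma$. Since $A\setminus\Sigma$ is polar, $\mc E$ is the Sobolev space $W_0^{1,2}$ of $A$, regarded as a finite flat cylinder with area form $|\omega|_\Sigma^2\,d\mathrm{area}_\Sigma$. In particular $\|\psi\omega\|_\Sigma\lesssim\|d\psi\|_\Sigma$. We also have
\begin{equation}\label{eq:eta}
\|\psi(dh-\eta)\|\lesssim\|d\psi\|_\Sigma\qquad(\psi\in\mc E).
\end{equation}
This is trivial in Case I. In Case II it holds because the spectrum of $A$ starts at $1/4$. Define the Hilbert space
\[
\mc X=\{\psi\eta+V:\ \psi\in\mc E,\ V\in L_{-\delta}\},
\]
with the quotient norm from $\mc E\oplus L_{-\delta}$. Over a compact subset of $\Sigma$, its norm controls that of $L_{-\delta}$. By Lemma~\ref{lem:geom}(c), $L^2$ is dense in $\mc X$, so $\mc X^*\subset L_\delta\subset L^2\subset\mc X$. We write $\mc S^p$ for the Schatten classes \cite{Sim}.

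\begin{lem}\label{lem:schatten}
The map $f\mapsto f\omega$ belongs to $\mc S^4(H_{-\delta},L_\delta)$. The operator $\cc:\mc X\to\mc X^*$ is bounded, and $S:=R(s_1)\cc$ belongs to $\mc S^4(\mc X,\mc X^*)$.
\end{lem}

\begin{proof}
Put $\phi=e^{2\delta|t|}|\omega|$, $R=R(-s_1)=R(s_1)^*$ and $Q=(\Delta+s_1^2)^{-1}$. By \eqref{eq:kernel} and Lemma~\ref{lem:geom}(a),
\[
\|\phi R\|_{\mc S^4}^4=\|\phi Q\phi\|_{\mc S^2}^2\le\|\phi^2Q\|_{\mc S^2}^2=\int_W\phi^4\tr Q^2(p,p)<\infty .
\]
This gives the first assertion, since $f\mapsto(e^{-\delta|t|}f,0)$ is bounded from $H_{-\delta}$ to the domain of $D$. As $s_1$ is large, $e^{-\delta|t|}Re^{\delta|t|}=R(1+\delta c(d|t|)R)^{-1}$. So $R$ is bounded on $L_{-\delta}$, and $\cc R\in\mc S^4(L_{-\delta},L_\delta)$. Next, $\|\psi\,\cc\eta\|_\delta\lesssim\|\psi\omega\|_\Sigma$. By Weyl's law on the flat cylinder, $\psi\mapsto\psi\,\cc\eta$ belongs to $\mc S^4(\mc E,L_\delta)$.

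We have $\langle\cc\eta,\eta\rangle=0$ pointwise. Hence, for $U_j=\psi_j\eta+V_j$,
\begin{equation}\label{eq:form}
\langle\cc U_1,U_2\rangle=\langle\psi_1\cc\eta,V_2\rangle+\langle V_1,\psi_2\cc\eta\rangle+\langle V_1,\cc V_2\rangle .
\end{equation}
Thus $\cc:\mc X\to\mc X^*$ is bounded.

Now let $U_2\in L^2$. In Case I, $\psi_2=\int_\R(\psi_2\eta)(\partial_t)\,dt$ lies in $L^2(\Sigma)$ by \eqref{eq:norms}. So in both cases $\psi_2\eta$ and $V_2$ are in $L^2$. From $D(\psi_2\eta)=c(d\psi_2)\eta$ we get
\[
RU_2=\tfrac i{s_1}\psi_2\eta+RV_2',\qquad V_2'=V_2-\tfrac i{s_1}c(d\psi_2)\eta,
\]
and $\|V_2'\|_{-\delta}\lesssim\|V_2\|_{-\delta}+\|d\psi_2\|_\Sigma$. Apply \eqref{eq:form} to $\langle SU_1,U_2\rangle=\langle\cc U_1,RU_2\rangle$. Each of the three terms contains one of the $\mc S^4$ operators $\psi\mapsto\psi\,\cc\eta$ and $\cc R$. This proves the last assertion.
\end{proof}

\subsection{The traces}

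For $\Re s>0$, put $K(s)=R(s)\cc$ and $B(s)=1+i(s_1-s)R(s)$. The resolvent identities give, on $\mc X$,
\begin{equation}\label{eq:res}
K(s)=B(s)S,\qquad R_\xi(s)\cc=(1+\xi K(s))^{-1}K(s)=(1-\xi R_\xi(s)\cc)K(s).
\end{equation}
Hence $R_\xi(s)\cc\in\mc S^4(\mc X,L^2)$, and
\[
T(\xi,s)=\Tr\,(R_\xi(s)\cc)^4
\]
has the same value on $\mc X$ and on $L^2$. It is holomorphic in $s$.

We also need a scalar version. Define operators from $H_0\oplus L^2$ to $H_0^*\oplus L^2$ by
\[
D^\flat(f,u)=(d^*u+s^2f,\ df-u),\qquad c^\flat(\alpha)(f,u)=(-\iota_\alpha u,\ f\alpha),\qquad\cc^\flat=i\,c^\flat(\omega).
\]
Then $D^\flat_\xi=D^\flat+\xi\cc^\flat$, and $\cc^\flat\in\mc S^4$ by Lemma~\ref{lem:schatten}. Eliminating $u$ shows that $D^\flat_\xi$ has an inverse $R^\flat_\xi(s)$ whenever $-s^2\notin[\lambda_*,\infty)$. Its off-diagonal blocks are $(\Delta_\xi+s^2)^{-1}d_\xi^*$ and $d_\xi(\Delta_\xi+s^2)^{-1}$, the same as those of $R_\xi(s)$. The function
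\[
T^\flat(\xi,s)=\Tr\,(R^\flat_\xi(s)\cc^\flat)^4
\]
is holomorphic in $s^2\in\C\setminus(-\infty,-\lambda_*]$.

\begin{lem}\label{lem:trace}
Write $q=e^{-\lambda(g)}$ and $\nu=1+\sqrt{1+s^2}$. For real $\xi$ and large real $s$,
\begin{align*}
T(\xi,s)&=\frac16\sum_{[g]:\,n(g)\ne0}\frac{n(g)^4e^{i\xi n(g)}}{m(g)}\,\frac{q|q|^s+|q|^\nu}{|1-q|^2},\\
T^\flat(\xi,s)&=\frac16\sum_{[g]:\,n(g)\ne0}\frac{n(g)^4e^{i\xi n(g)}}{m(g)}\,\frac{|q|^\nu}{|1-q|^2}.
\end{align*}
\end{lem}

\begin{proof}
This is a variant of the computation in the Selberg trace formula. Since $\partial_\xi R_\xi=-R_\xi\cc R_\xi$, we have $T=-\frac16\Tr(\partial_\xi^3R_\xi\,\cc)$. Let $\mc R$ be the kernel of $(D+is)^{-1}$ on $\H^3$, and let $g_*=(g^{-1})^*$. The kernel of $\partial_\xi^3R_\xi$ is
\[
\sum_{g\in G}\big(i\theta(gp')-i\theta(p)\big)^3e^{i\xi(\theta(gp')-\theta(p))}\,\mc R(p,gp')g_* .
\]
It is continuous by \eqref{eq:kernel}, and on the diagonal only the terms with $n(g)\ne0$ remain. The trace of a trace class operator is the integral of its locally averaged kernel over the diagonal \cite{Bri}. Unfolding gives
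\begin{equation}\label{eq:unfold}
T=-\frac16\sum_{[g]:\,n(g)\ne0}\frac{n(g)^3e^{i\xi n(g)}}{m(g)}\,I_g,\qquad I_g=\int_{\langle g\rangle\backslash\H^3}\tr\big(\mc R(p,gp)g_*c(\omega)\big).
\end{equation}
At distance $r$ from the axis of $g$ we have $d(p,gp)\ge\max(\ell(g),2r-C)$. So \eqref{eq:kernel} and Lemma~\ref{lem:geom}(b) give absolute convergence.

Normalize $g(x,y)=(e^\lambda x,e^\ell y)$, and use the frame $1$, $e_1=dx_1/y$, $e_2=dx_2/y$, $e_3=dy/y$. Near the diagonal, the kernel $\mc R(p,gp')g_*$ is smooth and is annihilated by $D+is$ on both sides. Hence the integral defining $I_g$ vanishes if $c(\omega)$ is replaced by $[D+is,F]=c(dF)$, for $F$ with small support. By a partition of unity and the decay of the kernel, the same holds for every Lipschitz $F$ on $\langle g\rangle\backslash\H^3$. We may thus replace $\omega$ by $n(g)e_3/\ell$. Invariance under dilations and translations gives
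\begin{align*}
I_g&=n(g)\int_\C\tr\big(\mc R((x,1),(e^\lambda x,e^\ell))g_*c(e_3)\big)\,dx_1dx_2=\frac{n(g)}{|1-q|^2}\tr\big(k(\ell)g_*c(e_3)\big),\\
k(r)&:=e^{-2r}\int_\C\mc R((0,1),(x,e^r))\,dx_1dx_2 .
\end{align*}

Here $k(r)$ is the bounded Green function, evaluated at $(0,r)$, of $D+is$ acting on pairs whose coefficients depend only on $r=\log y$. On such pairs, $D+is=c(e_3)(\partial_r-J)$ with a constant matrix $J$. Since
\begin{equation}\label{eq:star}
e_3\wedge dx=-i*dx,
\end{equation}
the forms $y^sdx$ and $y^{-s}d\bar x$ solve the homogeneous equation. So $J$ has eigenvalues $1\pm s$ on $e_1\pm ie_2$. For $(f,be_3)$ the homogeneous equations are $b'=2b+isf$ and $f'=-isb$, with exponents $1\pm\sqrt{1+s^2}$. Let $\Pi$ be the spectral projection of $J$ onto its two positive eigenvalues. Then $k(\ell)=-e^{-\ell J}\Pi\,c(e_3)^{-1}$.

The matrix $g_*$ commutes with $c(e_3)$, fixes $1$ and $e_3$, and multiplies $e_1+ie_2$ by $q/|q|$. Therefore
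\[
\tr\big(k(\ell)g_*c(e_3)\big)=-q|q|^s-|q|^\nu,
\]
which proves the first formula.

Likewise $T^\flat=-\frac16\Tr(\partial_\xi^3R^\flat_\xi\,\cc^\flat)$. Only the off-diagonal blocks of $R^\flat_\xi$ contribute, and by cyclicity both contributions are traces on $L^2$ $1$-forms. So \eqref{eq:unfold} holds for $T^\flat$ with $c^\flat$ in place of $c$. We can again replace $\omega$ by $n(g)e_3/\ell$, because $[D^\flat,F]=c^\flat(dF)$. Finally, $c^\flat(e_3)$ equals $c(e_3)$ on the span of $1,e_3$ and vanishes on $e_1,e_2$. Only the term $|q|^\nu$ remains.
\end{proof}

\section{The resolvent at zero energy}\label{sec:zero}

\subsection{A uniform bound}

\begin{lem}\label{lem:bound}
Let $0<\eps\le1$, $V\in\mc X^*$ and $U=(f,u)=R(\eps)V$. Then, uniformly in $\eps$,
\[
\|U\|_{\mc X}+\sqrt\eps\,\|U\|+\|f\|_{H_\delta}\lesssim\|V\|_{\mc X^*}.
\]
\end{lem}

\begin{proof}
We first show that every $1$-form $u$ with $u,du\in L^2$ satisfies
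\begin{equation}\label{eq:modexact}
\inf_{F\in H_0}\|u-dF\|_{\mc X}\lesssim N_0:=\sqrt\eps\,\|u\|+\int_{|t|\le2/\eps}\|\iota_{\partial_t}du\|_\Sigma\,dt .
\end{equation}
By completeness, we may assume that $u=a+b\,dt$ is smooth and compactly supported on $\Sigma\times\R$. By \eqref{eq:norms}, there are $t_\pm$ with $1/\eps\le\pm t_\pm\le2/\eps$ and $\|a(t_\pm)\|_\Sigma\lesssim N_0$. Put
\[
F_0(\cdot,t)=\int_{-\infty}^tb\,\mathbf 1_{[t_-,t_+]},\qquad\psi=F_0(\cdot,t_+).
\]
For $t_-<t<t_+$, the form $\tilde a=u-dF_0$ has no $dt$ component, and
\[
\partial_t\tilde a=\iota_{\partial_t}du,\qquad\tilde a(t_-)=a(t_-),\qquad\tilde a(t_+)=a(t_+)-d\psi .
\]
Hence $\|\tilde a(t)\|_\Sigma+\|d\psi\|_\Sigma\lesssim N_0$. Outside this slab, $u-dF_0$ equals $u$ or $u-d\psi$, and $e^{-\delta|t|}\lesssim\sqrt\eps$. So $\|u-dF_0\|_{-\delta}\lesssim N_0$. The function $F=F_0-\psi h$ lies in $H_0$ by Lemma~\ref{lem:geom}(c), and
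\[
u-dF=\psi\eta+\big(u-dF_0+h\,d\psi+\psi(dh-\eta)\big).
\]
With \eqref{eq:eta}, this proves \eqref{eq:modexact}.

Now write $V=(v^0,v)$. The equation for $U$ is
\[
d^*u+i\eps f=v^0,\qquad df+*du+i\eps u=v .
\]
It implies $(\Delta+\eps^2)f=d^*v-i\eps v^0$, so $\|f\|_{H_\delta}\lesssim\|V\|_\delta$ by \eqref{eq:iso}. From $du=*(v-df)-i\eps*u$ and the Cauchy--Schwarz inequality, we get $N_0\lesssim N:=\sqrt\eps\|u\|+\|V\|_\delta$. Thus $u=dF+\psi\eta+v'$, with $F\in H_0$ and $\|d\psi\|_\Sigma+\|v'\|_{-\delta}\lesssim N$. Since $\eta$ is coclosed,
\[
\Delta F=v^0-i\eps f+\iota_\eta d\psi-d^*v' .
\]
The right-hand side has norm $\lesssim N$ in $H_\delta^*$. By \eqref{eq:iso}, $\|dF\|_{-\delta}\lesssim N$, and so $\|U\|_{\mc X}\lesssim N$. Combining this with $\eps\|U\|^2=\Im\langle V,U\rangle\le\|V\|_{\mc X^*}\|U\|_{\mc X}$ completes the proof.
\end{proof}

\subsection{Boundary values}

Call a $1$-form $u$ \emph{admissible} if $u\in\mc X$ and $du\in L_\delta$. Put $F_\pm=\int_{\pm\infty}^tu(\partial_t)$ and $v_\pm=\int_{\pm\infty}^t\iota_{\partial_t}du$. The form $u-dF_\pm-v_\pm$ has no $dt$ component and does not depend on $t$. Hence
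\begin{equation}\label{eq:structure}
u=a_\pm+dF_\pm+v_\pm
\end{equation}
for distributional $1$-forms $a_\pm$ on $\Sigma$, the \emph{boundary values} of $u$. They are the limits of the tangential part of $u$ as $t\to\pm\infty$. For compact $C\subset\Sigma$, Hardy's inequality in $t$ gives $F_\pm\in L_{-\delta}$ and $v_\pm\in L_\delta$ on $C\times\{\pm t>0\}$. Define
\[
[u,\Phi]=\int_W du\wedge\Phi-u\wedge d\Phi .
\]
By completeness, this vanishes if $u,du,\Phi,d\Phi\in L^2$.

\begin{lem}\label{lem:green}
Let $u,\Phi$ be admissible, with boundary values $a_\pm,\alpha_\pm$. Fix a sign, and let $\Phi$ be supported in $C\times\{\pm t\ge0\}$ with $C$ compact. Assume either that $\Phi=\rho(\pm t)\alpha_\pm$ with $\alpha_\pm$ smooth, or that $a_\pm,\alpha_\pm\in L^2(\Sigma)$. Then $[u,\Phi]=\mp\int_\Sigma a_\pm\wedge\alpha_\pm$.
\end{lem}

\begin{proof}
We treat the upper sign. Stokes' theorem gives
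\[
[u,\Phi]=\lim_{t_0\to\infty}\int_W\rho'(t-t_0)\,dt\wedge u\wedge\Phi,
\]
and $dt\wedge d\mathrm{area}_\Sigma$ is negatively oriented. This settles the first case. In the second case, \eqref{eq:structure} shows that the function $F_+$ of each form lies in $H_{-\delta}$, after multiplication by $\rho(t)$ and by a cutoff on $\Sigma$ equal to $1$ near $C$. By density of compactly supported functions in $H_{-\delta}$, subtracting the differentials of these functions does not change the bracket. So we may assume that $u-a_+$ and $\Phi-\alpha_+$ are in $L^2$ on $C\times[1,\infty)$. The limit is then as claimed.
\end{proof}

For $z\in\H$, put $w_+(z)=w(z)$ and $w_-(z)=w(\bar z)$. The boundary condition at zero energy is described by the space
\[
\mc D=\{U=(f,u)\in\mc X:\ DU\in\mc X^*,\ f\in H_\delta,\ a_\pm\in L^2(\Sigma),\ a_\pm\wedge dw_\pm=0\}.
\]
The conditions on $DU$ and $f$ make $u$ admissible, so that $a_\pm$ are defined.

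\begin{lem}\label{lem:radiation}
Let $V\in\mc X^*$ and $\eps_j\downarrow0$. If $R(\eps_j)V$ converges weakly in $\mc X$ to $U$, then $U\in\mc D$ and $DU=V$.
\end{lem}

\begin{proof}
Write $R(\eps_j)V=(f_j,u_j)$ and $U=(f,u)$. By Lemma~\ref{lem:bound}, we have $DU=V$, $f\in H_\delta$, and
\begin{equation}\label{eq:seq}
u_j\rightharpoonup u\text{ in }\mc X,\qquad *du_j+i\eps_ju_j\rightharpoonup *du\text{ in }L_\delta,\qquad\sup_j\eps_j\|u_j\|^2<\infty .
\end{equation}
Let $\Phi$ be admissible and supported over a compact subset of $\Sigma$. Let $\tau$ be real, Lipschitz and bounded above near its support, with $e^{\eps\tau}\Phi\in L^2$ for all $\eps>0$. Expanding $[u_j,e^{\eps_j\tau}\Phi]=0$ and using \eqref{eq:seq} gives
\begin{equation}\label{eq:test}
[u,\Phi]=\lim_j\ \eps_j\int_We^{\eps_j\tau}\,u_j\wedge(i*\Phi+d\tau\wedge\Phi).
\end{equation}
Take $\tau=-|t|$ and $\Phi=\rho(\pm t)\alpha$, with $\alpha$ smooth and compactly supported. Then $\sqrt\eps\|e^{\eps\tau}\Phi\|\lesssim\|\alpha\|_\Sigma$, and Lemma~\ref{lem:green} yields
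\begin{equation}\label{eq:L2}
\|a_\pm\|_\Sigma^2\lesssim\liminf_j\eps_j\|u_j\|^2 .
\end{equation}
This used only \eqref{eq:seq}. It remains to show that $a_\pm\wedge dw_\pm=0$.

\medskip\noindent\emph{Case I.}
Let $O\subset\Sigma$ be a small disc, and lift $O\times\{\pm t>0\}$ to the universal cover $\H^3$ of $W$. The lift is bounded in the coordinates $(x,y)$, and $\log(1/y)\lesssim1+|t|$ on it. So $y^\eps dx\in L^2$ and $dx\in L_{-\delta}$ there. For $\phi\in C_c^\infty(O)$, the form $\Phi=\rho(\pm t)\phi\,dx$ is admissible, because $|d\Phi|\lesssim e^{-|t|}|dx|$.

As $t\to+\infty$ or $-\infty$, the function $x$ tends locally uniformly to $w'(z)$ or $w'(\bar z)$. Hence the boundary value of $\Phi$ is $\phi$ times an $L^2$ form which is almost everywhere a nonzero multiple of $dw_\pm$. With $\tau=\log y$, the integrand in \eqref{eq:test} vanishes by \eqref{eq:star}. Since $\phi$ is arbitrary, Lemma~\ref{lem:green} gives $a_\pm\wedge dw_\pm=0$.

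\medskip\noindent\emph{Case II.}
Here $\mc X=L_{-\delta}$. Lemma~\ref{lem:bound} also holds with $\delta/2$ in place of $\delta$. By ellipticity and Rellich's theorem, $u_j\to u$ strongly in $L_{-\delta}$ over compact subsets of $\Sigma$.

Lift the forms to the universal cover $\H^3$ of $M$, with coordinates $(x,y)$. The lifted metric of $M'$, and hence its Hodge star, is $\Gamma$-invariant. Away from the curve $w(\R\cup\{\infty\})$, the functions $(z,e^{-|t|})$ are smooth coordinates up to the boundary. Let $a$ be the $1$-form on $\C$ obtained by pushing $a_\pm$ forward by $w_\pm$. By Lemma~\ref{lem:green}, it is characterized by
\[
[u,\Phi]=-\int_\C a\wedge\Phi
\]
for all $\Phi$ smooth up to the boundary and supported in a small half-ball away from that curve. This characterization is M\"obius invariant.

Let $\gamma_1,\gamma_2\in\Gamma$ and $c_1,c_2\in\C$. Take a small closed half-ball which, together with its images under $\gamma_1$ and $\gamma_2$, avoids the curve. Let $\phi$ be smooth up to the boundary and supported in it. Regard
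\[
\tilde u_j=\phi\,(c_1\gamma_1^*u_j+c_2\gamma_2^*u_j)
\]
as forms on $W$. On these half-balls $e^{-|t|}\asymp y$, and $|d\phi|\lesssim y$. So the $\tilde u_j$ satisfy \eqref{eq:seq}, and they converge strongly in $L_{-\delta}$. Their limit $\tilde u$ has boundary value $\phi a'$, where $a'=c_1\gamma_1^*a+c_2\gamma_2^*a$. Consequently,
\[
2\eps_j\|\tilde u_j\|^2=2\Im\langle*d\tilde u_j+i\eps_j\tilde u_j,\tilde u_j\rangle\longrightarrow-i[\tilde u,\bar{\tilde u}]=\int_\C|\phi|^2\,i\,a'\wedge\bar{a'} .
\]
By \eqref{eq:L2}, the limit is $\gtrsim\int_\C|\phi|^2|a'|^2$. Thus $i\,a'\wedge\bar{a'}\gtrsim|a'|^2dx_1dx_2$ almost everywhere. Using a countable dense set of coefficients, we see that this holds off a single null set for all $\gamma_1,\gamma_2,c_1,c_2$.

The Hermitian form $i\alpha\wedge\bar\alpha$ on covectors has signature $(1,1)$. So at almost every point, the covectors $\gamma_1^*a$ with $\gamma_1\in\Gamma$ span either zero or a positive line $\C(dx+\mu\,d\bar x)$, where $|\mu|<1$. Put $\mu=0$ where they span zero. Then $\mu$ is a measurable $\Gamma$-invariant Beltrami coefficient. For a cocompact lattice, any such coefficient vanishes almost everywhere; this is the ergodic step of Mostow rigidity, see \cite{Sul}. Hence $a\wedge dx=0$, as required.
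\end{proof}

\subsection{Counting solutions}

Let $\zeta\in\C$, and let $\mc F$ be a space of functions, forms or pairs on $W$ or $\Sigma$. As in Floquet theory, let $\mc F[\zeta]$ be the space of finite sums
\[
U=e^{i\zeta\theta}\sum_{k\ge0}\frac{(i\theta)^k}{k!}\,U_k,\qquad U_k\in\mc F,
\]
on the infinite cyclic cover where $\theta$ is defined. The coefficients $U_k$ are unique, and boundary values are taken coefficientwise. The equation $DU=0$ reads
\begin{equation}\label{eq:chain}
(D+\zeta\cc)U_k+\cc\,U_{k+1}=0\qquad(k\ge0).
\end{equation}
In particular, $U\in\mc X[\zeta]$ and $DU=0$ imply $DU_k\in\mc X^*$. Define
\begin{gather*}
\mc N(\zeta)=\{U\in\mc D[\zeta]:DU=0\},\qquad\mc Z(\zeta)=\{u:(0,u)\in\mc N(\zeta)\},\\
\mc H(\zeta)=\{f\in H_0[\zeta]:\Delta f=0\},\qquad\Lambda=\{-ik\lambda_0+2\pi j:\ j,k\in\Z,\ k\ne0\}.
\end{gather*}

By Lemma~\ref{lem:schatten}, $\Delta_\xi-\Delta$ is a polynomial in $\xi$ whose coefficients are compact operators $H_{-\delta}\to H_{-\delta}^*$. With \eqref{eq:iso}, this has two consequences. First, every harmonic $f\in H_{-\delta}[\zeta]$ lies in $H_\delta[\zeta]$. Second, for $|\kappa|\le\delta$ the family $\Delta_\xi:H_\kappa\to H_{-\kappa}^*$ is Fredholm, with a meromorphic inverse on $\C$. So $\mc H(\zeta)$ is finite-dimensional, and
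\begin{equation}\label{eq:onto}
\Delta:H_{-\delta}[\zeta]\to H_\delta^*[\zeta]\quad\text{is onto}.
\end{equation}
Indeed, $e^{i\zeta\theta}(i\theta)^k\phi/k!$ is the image of $\Res_{\xi=\zeta}(\xi-\zeta)^{-k-1}e^{i\xi\theta}\Delta_\xi^{-1}\phi$.

\begin{lem}\label{lem:closed}
For every $\zeta\in\C$, we have $\dim\mc Z(\zeta)=\dim\mc H(\zeta)+\mathbf 1_\Lambda(\zeta)$.
\end{lem}

\begin{proof}
Let $\mc O(\zeta)=\C\,d(x^k)$ if $e^{i\zeta}=e^{k\lambda_0}$ for some $k\in\Z\setminus\{0\}$, and let $\mc O(\zeta)=0$ otherwise. We construct an exact sequence
\[
0\longrightarrow\mc H(\zeta)\overset{d}{\longrightarrow}\mc Z(\zeta)\longrightarrow\mc O(\zeta)\longrightarrow0 .
\]

\emph{The map to $\mc O(\zeta)$.} Let $u\in\mc Z(\zeta)$, so that $u$ is closed and coclosed. Write $u=\psi\eta+v$ with $\psi\in\mc E[\zeta]$ and $v\in L_{-\delta}[\zeta]$, taking $\psi=0$ in Case II. Then
\[
\Psi:=\int_\R u(\partial_t)\,dt=\psi+\psi',\qquad\psi':=\int_\R v(\partial_t)\,dt\in L^2(\Sigma)[\zeta].
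\]
By \eqref{eq:structure}, the $a_\pm$ are closed and $d\Psi=a_+-a_-$. Thus $d\psi'\in L^2(\Sigma)[\zeta]$, and the coefficients of $\psi'$ lie in $W^{1,2}(\Sigma)$. This space is contained in $\mc E$ because $\Sigma$ is complete. Hence $\Psi\in\mc E[\zeta]$. In particular, as a function on $\H$, it has zero trace on $\R\setminus\{0\}$.

An $L^2$ form which is closed off a closed polar set is closed, as one sees using cutoffs of small Dirichlet energy. So $a_\pm=d\phi_\pm$ on $\H$, and we choose the constants so that $\phi_+-\phi_-=\Psi$. Define $\phi(z)=\phi_+(z)$ and $\phi(\bar z)=\phi_-(z)$ for $z\in\H$. The traces agree, so $\phi\in W^{1,2}_{\rm loc}(\C\setminus\{0\})$. Moreover $d\phi\wedge dw=0$. By the Stoilow factorization \cite[Thm.~5.5.1]{AIM}, $\phi\circ w^{-1}$ is holomorphic on $\C\setminus\{0\}$.

The differential of $\phi\circ w^{-1}$ is annihilated by a power of $\gamma_0^*-e^{i\zeta}$, where $\gamma_0$ acts by $x\mapsto e^{\lambda_0}x$. The Laurent expansion shows that this differential lies in $\mc O(\zeta)$. We take it as the image of $u$.

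\emph{The kernel.} Suppose that $a_\pm=0$. Then $\Psi$ is constant with zero trace, so $\Psi=0$. Hence $\psi=-\psi'\in L^2(\Sigma)[\zeta]$ and $u\in L_{-\delta}[\zeta]$. The functions $F_\pm$ in \eqref{eq:structure} coincide, and their common value $f$ satisfies $df=u$. Hardy's inequality gives $f\in H_{-\delta}[\zeta]$. As $f$ is harmonic, $f\in\mc H(\zeta)$. Conversely, a function in $H_{-\delta}$ tends to $0$ in $L^2(\Sigma)$ as $t\to\pm\infty$. So $d$ maps $\mc H(\zeta)$ injectively into the kernel.

\emph{Surjectivity.} Let $e^{i\zeta}=e^{k\lambda_0}$. Since $w^k\in W^{1,2}_{\rm loc}(\C\setminus\{0\})$, the function $\psi=w_+^k-w_-^k$ lies in $\mc E[\zeta]$. Put $F=w_-^k+h\psi$. By \eqref{eq:eta},
\[
dF=\psi\eta+v,\qquad v=d(w_-^k)+h\,d\psi+\psi(dh-\eta)\in L_{-\delta}[\zeta].
\]
Hence $\Delta F=d^*v-\iota_\eta d\psi\in H_\delta^*[\zeta]$. By \eqref{eq:onto}, there is $f\in H_{-\delta}[\zeta]$ with $\Delta f=\Delta F$. The form $d(F-f)\in\mc X[\zeta]$ is closed and coclosed, with boundary values $d(w_\pm^k)$. It belongs to $\mc Z(\zeta)$ and maps to $d(x^k)$.
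\end{proof}

\begin{prop}\label{prop:zero}
The map $D:\mc D\to\mc X^*$ is bijective. Its inverse $R(0)$ is the weak limit of $R(\eps):\mc X^*\to\mc X$ as $\eps\downarrow0$. For every $\zeta\in\C$,
\begin{equation}\label{eq:count}
\dim\mc N(\zeta)=2\dim\mc H(\zeta)+\mathbf 1_\Lambda(\zeta),
\end{equation}
and both sides vanish if $\zeta$ is real.
\end{prop}

\begin{proof}
The map $(f,u)\mapsto f$ sends $\mc N(\zeta)$ to $\mc H(\zeta)$, with kernel $\mc Z(\zeta)$. For real $\zeta$ we have $\zeta\notin\Lambda$, and $\mc H(\zeta)=0$ because $\Delta_\zeta\ge\lambda_*$. So $\mc N(\zeta)=0$ by Lemma~\ref{lem:closed}. In particular, $D$ is injective on $\mc D$. Lemmas~\ref{lem:bound} and \ref{lem:radiation} now give the first two assertions.

Define $K(0)$ and $B(0)$ using $R(0)$. Taking the weak limit in \eqref{eq:res} gives $K(0)=B(0)S\in\mc S^4(\mc X)$. So $D_\xi:\mc D\to\mc X^*$ has the meromorphic inverse $(1+\xi K(0))^{-1}R(0)$, whose Laurent coefficients take values in $\mc D$.

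For \eqref{eq:count}, it remains to show that $\mc N(\zeta)\to\mc H(\zeta)$ is onto. Let $f\in\mc H(\zeta)$ have coefficients $f_k$, and put $F(\xi)=\sum_kf_k(\xi-\zeta)^{-k-1}$. Then $f=\Res_{\xi=\zeta}e^{i\xi\theta}F(\xi)$. The equation $\Delta f=0$ says that $\Delta_\xi F(\xi)$ has no pole at $\zeta$.

The image under $d_\zeta^*$ of the compactly supported smooth $1$-forms is dense in $H_0^*$. Indeed, a function $\phi\in H_0$ annihilating it satisfies $d(e^{i\bar\zeta\theta}\phi)=0$. It is then independent of $t$, hence zero. Since $\Delta_\zeta$ is Fredholm, there is a finite-dimensional space $\mc V$ of such forms for which
\[
\mc V\oplus H_0\to H_0^*,\qquad(v,\phi)\mapsto d_\xi^*v+\Delta_\xi\phi
\]
is onto at $\xi=\zeta$. This map has a holomorphic right inverse near $\zeta$. So there are holomorphic $v(\xi)$ and $\phi(\xi)$ with $d_\xi^*v(\xi)=\Delta_\xi(F(\xi)-\phi(\xi))$.

Let $U(\xi)=D_\xi^{-1}(0,v(\xi))$. Its function component $f(\xi)$ satisfies $\Delta_\xi f(\xi)=d_\xi^*v(\xi)$. Hence $f(\xi)=F(\xi)-\phi(\xi)$ in a punctured neighborhood of $\zeta$. Thus $\Res_{\xi=\zeta}e^{i\xi\theta}U(\xi)$ is an element of $\mc N(\zeta)$ with function component $f$.
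\end{proof}

\section{Consequences}\label{sec:cons}

\subsection{The Dirichlet series of a homotopy class}

By Lemma~\ref{lem:geom}(b), the series
\[
Z(s)=\sum_{[g]:\,n(g)=m}\frac1{m(g)}\,\frac{e^{-s\ell(g)}}{e^{\lambda(g)}-1}
\]
converges absolutely when $\Re s$ is large.

\begin{prop}\label{prop:Z}
The function $Z$ extends holomorphically to $\Re s>0$. For some $N$, it satisfies
\begin{equation}\label{eq:growth}
|Z(s)|\lesssim(1+|s|)^N\Big(\frac{|s|}{\Re s}\Big)^N
\end{equation}
there, and
\[
\lim_{\eps\downarrow0}Z(\eps)=\frac1m\,\frac1{e^{m\lambda_0}-1}.
\]
\end{prop}

\begin{proof}
\emph{Continuation.} Put $\widehat T(s)=\frac3{\pi m^4}\int_0^{2\pi}e^{-im\xi}T(\xi,s)\,d\xi$, and define $\widehat T^\flat$ likewise. Let
\[
\Xi(r)=\sum_{[g]:\,n(g)=m}\frac1{m(g)}\frac{|q|^r}{|1-q|^2}.
\]
By Lemma~\ref{lem:trace}, for large real $r$ this is the value of $\widehat T^\flat$ at $s^2=r(r-2)$. So $\Xi$ continues analytically along $[2,\infty)$. By Landau's theorem, a Dirichlet series with positive coefficients is singular at its abscissa of convergence. Hence that abscissa is less than $2$, and $\Xi(2)=\widehat T^\flat(0)$. Since $1/(e^\lambda-1)=(q-|q|^2)/|1-q|^2$, Lemma~\ref{lem:trace} gives
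\begin{equation}\label{eq:ZT}
Z(s)=\widehat T(s)-\widehat T^\flat(s)-\Xi(2+s).
\end{equation}
The right-hand side is holomorphic for $\Re s>0$.

\emph{The limit.} Factor $S=S_1S_2$ with $S_2\in\mc S^8(\mc X)$ and $S_1\in\mc S^8(\mc X,\mc X^*)$. Put $\widetilde K(s)=S_2B(s)S_1$. This operator has the same nonzero eigenvalues as $K(s)$, with the same algebraic multiplicities. As $B(\eps)\to B(0)$ weakly and boundedly, finite rank approximation of $S_1$ and $S_2$ shows that $\widetilde K(\eps)\to\widetilde K(0)$ in $\mc S^4$.

By Proposition~\ref{prop:zero}, the system \eqref{eq:chain} in $\mc D$ is equivalent to
\[
(1+\zeta K(0))U_k+K(0)U_{k+1}=0,\qquad U_k\in\mc X .
\]
For $\zeta\ne0$, the map $U\mapsto U_0$ therefore identifies $\mc N(\zeta)$ with the generalized eigenspace of $K(0)$ for the eigenvalue $-1/\zeta$. In the same way, $f\mapsto(f,df)$ identifies $\mc H(\zeta)$ with the solutions of the corresponding system for $D^\flat$ at $s=0$, and so with the generalized eigenspace of $R_0^\flat(0)\cc^\flat$.

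In particular, $1+\xi\widetilde K(0)$ is invertible for real $\xi$. By \eqref{eq:res} and Lidskii's theorem \cite{Sim}, uniformly for $\xi\in[0,2\pi]$,
\[
T(\xi,\eps)=\Tr\big((1+\xi\widetilde K(\eps))^{-1}\widetilde K(\eps)\big)^4\longrightarrow\sum_\zeta\frac{\dim\mc N(\zeta)}{(\xi-\zeta)^4},
\qquad T^\flat(\xi,0)=\sum_\zeta\frac{\dim\mc H(\zeta)}{(\xi-\zeta)^4}.
\]
Now \eqref{eq:ZT}, \eqref{eq:count} and the residue theorem give
\begin{align*}
\lim_{\eps\downarrow0}Z(\eps)&=\frac3{\pi m^4}\int_0^{2\pi}\sum_{\zeta\in\Lambda}\frac{e^{-im\xi}\,d\xi}{(\xi-\zeta)^4}
=\frac3{\pi m^4}\sum_{k\ne0}\int_\R\frac{e^{-im\xi}\,d\xi}{(\xi+ik\lambda_0)^4}\\
&=\frac1m\sum_{k\ge1}e^{-mk\lambda_0}=\frac1m\,\frac1{e^{m\lambda_0}-1}.
\end{align*}

\emph{The bound.} Let $\xi\in[0,2\pi]$. The identity $(1+\xi K)^{-1}=1-\xi BS_1(1+\xi\widetilde K)^{-1}S_2$ shows that
\[
R:=R_\xi(\eps)=(1+\xi K(\eps))^{-1}R(\eps)
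\]
is uniformly bounded from $\mc X^*$ to $\mc X$ for $0<\eps\le\eps_0$, if $\eps_0$ is small. We have $\eps\|RV\|^2=\eps\|R^*V\|^2=|\Im\langle RV,V\rangle|$. So $R$ has norm $O(\eps^{-1/2})$ from $\mc X^*$ to $L^2$ and from $L^2$ to $\mc X$. For $\eps=|s|\le\eps_0$, the identity
\[
R_\xi(s)=R+i(\eps-s)R\big(1+i(\eps-s)R_\xi(s)\big)R
\]
and the bound $\|R_\xi(s)\|_{L^2\to L^2}\le1/\Re s$ give $\|R_\xi(s)\|_{\mc X^*\to\mc X}\lesssim|s|/\Re s$. For $|s|\ge\eps_0$ this estimate is immediate. By \eqref{eq:res}, $\widehat T$ satisfies \eqref{eq:growth}.

The operator $R_\xi^\flat(s)$ is bounded near $s=0$, and its norm is always $\lesssim(1+|s|^2)(1+(\Re s)^{-2})$ by the spectral theorem. So $\widehat T^\flat$ also satisfies \eqref{eq:growth}. Finally, $\Xi(2+s)$ is bounded.
\end{proof}

\subsection{Puncturing a surface and adding cone singularities}

\begin{thm}\label{thm:QF}
Identity \eqref{eq:QF} holds for every hyperbolic Riemann surface $X$, closed polar set $P\subset X$, quasiconformal homeomorphism $\varphi:X\to Y$, and closed geodesic $\gamma$ of $X$.
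\end{thm}

\begin{thm}\label{thm:closed}
Identity \eqref{eq:closed} holds for every closed oriented hyperbolic three-manifold $M$, closed oriented hyperbolic orbifold $M'$ with underlying oriented space $M$, and closed geodesic $\gamma$ of $M$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:QF} and \ref{thm:closed}]
By Section~\ref{sec:cover}, the series are indexed by the classes $[g]$ of $G$ with $n(g)=m$. The finite subgroups of $G$ have bounded order, so $m(g)$ is bounded on these classes. By Lemma~\ref{lem:geom}(b), only finitely many of them have length below a given bound.

Let $\chi\in C_c^\infty(\R)$ with $\chi(0)=1$. The function $\tilde\chi(s)=\int_\R\chi(r)e^{sr}dr$ is entire and decays rapidly in vertical strips. For $L\ge1$ and $b$ large, Fourier inversion gives
\[
\sum_{[g]:\,n(g)=m}\frac{\chi(\ell(g)/L)}{m(g)}\,\frac1{e^{\lambda(g)}-1}=\frac1{2\pi i}\int_{\Re s=b}\tilde\chi(s)\,Z(s/L)\,ds .
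\]
By \eqref{eq:growth}, we may move the contour to $\Re s=1$, where $|Z(s/L)|\lesssim(1+|s|)^{2N}$ uniformly in $L$.

By Proposition~\ref{prop:Z}, the functions $Z(s/L)$ are locally uniformly bounded on $\Re s>0$. On the positive real axis they converge to $Z_0=\frac1m(e^{m\lambda_0}-1)^{-1}$ as $L\to\infty$. By Vitali's theorem, they converge to $Z_0$ on the whole half-plane. Dominated convergence shows that the integral tends to $\chi(0)Z_0=Z_0$. This is the left-hand side of \eqref{eq:QF} in Case I and of \eqref{eq:closed} in Case II.
\end{proof}

\end{document}
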